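\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Pic}{Pic}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\stacks}[1]{\cite[Tag #1]{Stacks}}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
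\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{innerprop}{Proposition}
\newenvironment{quotedprop}[1]
  {\renewcommand\theinnerprop{#1}\innerprop}
  {\endinnerprop}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\numberwithin{equation}{section}

\title{On the ascent of splinters along regular and flat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the splinter property ascends along every regular homomorphism of Noetherian rings. This answers a question of Datta and Tucker, who treated essentially \'etale maps; for rings containing a field the answer is due to Lyu. The fibers may even be singular: ascent holds for a flat map whose fibers are Gorenstein splinters, provided that it is a regular map followed by a map essentially of finite type. For local rings of positive residue characteristic only the closed fiber matters, and $\mathbb{Q}$-Gorenstein families are allowed. The main ingredient is a relative Cohen--Macaulay property of absolute integral closures over an arbitrary Noetherian domain.
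\end{abstract}

\maketitle

\section{Introduction}

A Noetherian ring $R$ is a \emph{splinter} if a ring map $R\to R'$ splits as a map of $R$-modules whenever it is finite and surjective on spectra. Regular rings are splinters, by Hochster \cite{Hoc73} in equal characteristic and by Andr\'e \cite{And18} in general, so the condition says that the singularities of $R$ are mild. One expects such a condition to survive the adjunction of a variable, and more generally any \emph{regular} map (a flat map with geometrically regular fibers). Datta and Tucker proved that it survives essentially \'etale maps \cite[Theorem A]{DT19}, and they asked about regular maps \cite[Question 1]{DT19}.

We answer their question, and show that one can allow singular fibers as well. Call a map of Noetherian rings $R\to S$ \emph{smoothable} if it factors as $R\to Q\to S$, where $Q$ is Noetherian, $R\to Q$ is regular and $Q\to S$ is surjective. Equivalently, it is a regular map followed by a map essentially of finite type.

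\begin{mainthm}\label{thm:A}
Let $\varphi\colon R\to S$ be a homomorphism of Noetherian rings, where $R$ is a splinter. Then $S$ is a splinter if
\begin{enumerate}
\item $\varphi$ is regular, or, more generally, if
\item $\varphi$ is flat and smoothable, and its fibers are Gorenstein splinters.
\end{enumerate}
\end{mainthm}

\noindent There is no hypothesis on the characteristic, on excellence, or on separability of residue field extensions. In particular, a polynomial ring over any Noetherian splinter is a splinter.

How much was known depends on the characteristic. Over $\mathbb{Q}$ the splinters are the normal rings, and Theorem \ref{thm:A} is classical. In prime characteristic, part (1) is a theorem of Lyu \cite[Theorem 1.1]{Lyu22}, which builds on the study of splinter loci in \cite{DT21}. Part (2) is modelled on Aberbach's ascent theorems for weakly and strongly $F$-regular rings \cite{Abe01}, which start from an $F$-regular base rather than a splinter.

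In mixed characteristic, ascent was known for Henselizations and for completions of local $G$-rings \cite[Theorems B and C]{DT19}, and more generally for regular local maps $(R,\fm)\to(S,\fn)$ with $\fn=\fm S$ \cite[Theorem 1.3]{Lyu22}. All of these maps have a zero-dimensional closed fiber. As far as we know, the case $S=R[x]$ was open. Two recent results go in neighboring directions. Lyu proved a direct summand theorem for regular algebras over valuation rings \cite[Theorem 5.1.3]{Lyu26}, and Diembeck proved regular ascent for \emph{birational} derived splinters \cite[Corollary 3.3]{Die26}. Combining the latter with Theorem \ref{thm:A}, we find that derived splinters also ascend along all regular maps (Corollary \ref{cor:derived}).

\subsection{Structure of the proof of Theorem \ref{thm:A}}
At points of residue characteristic zero one only has to check normality. At the other points we prove a sharper statement, which involves only the closed fiber. A flat smoothable local map is \emph{$\mathbb{Q}$-Gorenstein} if its closed fiber is Cohen--Macaulay and its relative canonical module is $\mathbb{Q}$-Cartier, in the sense of Definition \ref{def:QGor}.

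\begin{mainthm}\label{thm:B}
Let $\varphi\colon(R,\fm)\to(S,\fn)$ be a flat smoothable local homomorphism of Noetherian local rings of residue characteristic $p>0$. Assume that $S/\fm S$ is Gorenstein, or just that $\varphi$ is $\mathbb{Q}$-Gorenstein. If $R$ and $S/\fm S$ are splinters, then $S$ is a splinter.
\end{mainthm}

\noindent Neither smoothability nor the $\mathbb{Q}$-Gorenstein condition can simply be omitted (Remark \ref{rem:sharp}). For $G$-rings, such as excellent rings, smoothability can be traded for a weak condition on the residue fields, or for a geometric condition on the closed fiber.

\begin{mainthm}\label{thm:C}
Let $(R,\fm,k)\to(S,\fn,\ell)$ be a flat local homomorphism of Noetherian local rings of residue characteristic $p>0$, with Gorenstein closed fiber $F=S/\fm S$. Suppose that $R$ and $F$ are splinters and $G$-rings. Then $S$ and $\widehat S$ are splinters in each of the following cases.
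\begin{enumerate}
\item The kernel of $\Omega_k\otimes_k\ell\to\Omega_\ell$ is finite-dimensional. This holds if $\ell/k$ is separable or finitely generated, or if $[k:k^p]<\infty$.
\item The ring $F\otimes_kk'$ is a splinter for every finite purely inseparable extension $k'/k$.
\end{enumerate}
\end{mainthm}

All three theorems rest on a property of the absolute integral closure $(-)^+$. Hochster and Huneke \cite{HH92} and Bhatt \cite{Bha20} showed that the absolute integral closure of an excellent domain is Cohen--Macaulay modulo powers of $p$. We show that it is also Cohen--Macaulay in the fiber direction of a family, with coefficients in any $p$-power torsion module on the base.

\begin{quotedprop}{\ref{prop:relCM}}
Let $R$ be a Noetherian domain, $D$ a filtered colimit of syntomic $R[x_1,\dots,x_n]$-algebras, and $\fp$ a minimal prime of $D$. If $M$ is a $p$-power torsion $R$-module, then $x_1,\dots,x_n$ is a weakly regular sequence on $M\otimes_R(D/\fp)^+$.
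\end{quotedprop}

\noindent The essential case is $D=R[x]$. There we compactify to $\mathbb{P}^1_R$ and apply the theorem of Bhatt and Bhatt--Lurie on killing coherent cohomology by finite covers (Theorem \ref{thm:Bhatt}). This is the only perfectoid input to Theorems \ref{thm:A}--\ref{thm:C}. Together with a section at infinity, it gives a partial fraction decomposition of $R[x]^+[1/x]$ modulo powers of $p$, in which $R[x]^+$ is an $R$-module summand.

To deduce Theorem \ref{thm:B}, we take for $M$ the injective hull of $R/\fm$ and its quotient by the socle. This lets us separate the base from the fiber when we test $S\to S^+$ for purity.

\subsection{Outline of the paper}
Section \ref{sec:plus} concerns absolute integral closures. After collecting standard facts, we treat one variable, which already settles the case of polynomial rings (Remark \ref{rem:polynomial}). We then prove Proposition \ref{prop:relCM} and a companion purity statement. Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:A}, in that order, with their consequences. Section \ref{sec:questions} records two questions that we could not answer.

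\subsection{Conventions}
Rings are commutative and unital, and $p$ is a prime number. A module is \emph{$p$-power torsion} if each of its elements is killed by a power of $p$. A sequence $\bx=x_1,\dots,x_n$ is \emph{weakly regular} on $N$ if each $x_i$ acts injectively on $N/(x_1,\dots,x_{i-1})N$. We write $H^i_\bx(N)$ for the cohomology of the extended \v{C}ech complex, so that $H^0_\bx(N)=N$ when $n=0$. The injective hull of the residue field of a Noetherian local ring $R$ is denoted by $E_R$, and $\Omega_k$ is the module of absolute K\"ahler differentials of $k$.

A ring map is \emph{syntomic} if it is flat and finitely presented with local complete intersection fibers. An algebra is \emph{ind-syntomic} if it is a filtered colimit of syntomic algebras. Equivalently, every map to it from a finitely presented algebra factors through a syntomic algebra \stacks{07C3}. This property is stable under base change.

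\section{Properties of absolute integral closures}\label{sec:plus}

\subsection{Basic properties}
For a domain $R$, the ring $R^+$ is the integral closure of $R$ in an algebraic closure of $\Frac(R)$. Its formation commutes with localization. A domain $T$ is \emph{absolutely integrally closed} if $T=T^+$. We use the following known facts freely.
\begin{enumerate}
\item[(a)] A Noetherian ring is a splinter if and only if its localizations at all primes, or at all maximal ideals, are splinters. A local splinter is a normal domain \cite[Lemmas 2.1.1 and 2.1.3]{DT19}.
\item[(b)] Normal Noetherian $\mathbb{Q}$-algebras, and regular rings containing a field, are splinters \cite{Hoc73}.
\item[(c)] The splinter property descends along faithfully flat maps \cite[Proposition 2.2.8]{DT19}.
\item[(d)] Every integral extension of a splinter is pure, being a filtered union of split extensions. Conversely, a Noetherian domain $R$ is a splinter if $R\to R^+$ is pure \cite[Lemma 2.3.1]{DT19}.
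\item[(e)] A ring map $S\to T$ with $S$ Noetherian local is pure if and only if $E_S\to E_S\otimes_ST$ is injective \cite[Lemma 2.1(e)]{HH95}.
\end{enumerate}

The next two lemmas are also standard.

\begin{lemma}\label{lem:aic}
Let $T$ be an absolutely integrally closed domain.
\begin{enumerate}
\item Every homomorphism $D\to T$ from a domain $D$ extends to $D^+$.
\item For every open subset $V\subseteq\Spec(T)$, the group $\Pic(V)$ is torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a prime of $D^+$ over the kernel of $D\to T$. The quotient of $D^+$ by this prime is a domain integral over the image of $D$. It embeds in the algebraically closed field $\Frac(T)$ over that image, and it lands in $T$ because $T$ is normal.

(2) Let $L$ be a line bundle on $V\neq\emptyset$, let $e$ trivialize $L^{\otimes m}$ with $m>0$, and let $s$ be a nonzero rational section of $L$. After dividing $s$ by an $m$-th root of $s^m/e\in\Frac(T)$, we have $s^m=e$. Locally $s$ is a generator of $L$ multiplied by a rational function whose $m$-th power is a unit. That function is a unit by normality, so $s$ trivializes $L$.
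\end{proof}

\begin{lemma}\label{lem:cech}
Let $\bx=x_1,\dots,x_n$ be elements of a ring $T$.
\begin{enumerate}
\item If $\bx$ is weakly regular on $N$, then $H^i_\bx(N)=0$ for $i<n$, and $N/\bx N$ embeds in $H^n_\bx(N)$.
\item If $0\to N'\to N\to N''\to0$ is exact and $\bx$ is weakly regular on $N$ and $N''$, then $\bx$ is weakly regular on $N'$ and $H^n_\bx(N')\to H^n_\bx(N)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $N_j=N/(x_1,\dots,x_j)N$ and consider the exact sequences
\[
0\to N_{j-1}\xrightarrow{x_j}N_{j-1}\to N_j\to0.
\]
Every element of $H^i_\bx(-)$ is killed by a power of $x_j$. Hence descending induction on $j$ shows that $H^i_\bx(N_j)=0$ for $i<n-j$, and that $N_n$ embeds in $H^{n-j}_\bx(N_j)$.

(2) The element $x_1$ acts injectively on $N'$, and the sequence stays exact modulo $x_1$. Induction gives the first assertion. The second holds because $H^{n-1}_\bx(N'')=0$.
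\end{proof}

Note also that $H^n_\bx(N)$ is the tensor product of $N$ with the cokernels of the $n$ maps $T\to T_{x_i}$. In particular $H^n_\bx(N)=H^n_\bx(T)\otimes_TN$.

\subsection{The projective line}
We need the following deep result. Part (1) is \cite[Theorem 1.5]{Bha12}. Part (2) is \cite[Theorem 1.11]{Bha20}, where it is credited to joint work of Bhatt and Lurie.

\begin{theorem}[Bhatt, Bhatt--Lurie]\label{thm:Bhatt}
Let $X$ be a proper scheme over a Noetherian ring $R$.
\begin{enumerate}
\item If $p=0$ in $R$, there is a finite surjective map $Y\to X$ such that the pullback $H^i(X,\cO_X)\to H^i(Y,\cO_Y)$ is zero for all $i>0$.
\item If $R$ and $X$ are $p$-torsion-free, there is a finite surjective map $Y\to X$ such that the pullback $\mathbf{R}\Gamma(X,\cO_X/p)\to\mathbf{R}\Gamma(Y,\cO_Y/p)$ factors through the natural map $H^0(Y,\cO_Y)/p\to\mathbf{R}\Gamma(Y,\cO_Y/p)$.
\end{enumerate}
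\end{theorem}

For an integral scheme $X$, let $X^+$ be its normalization in an algebraic closure of its function field.

\begin{corollary}\label{cor:H1}
If $R$ is a Noetherian domain and $X=\mathbb{P}^1_R$, then $p$ acts bijectively on $H^1(X^+,\cO_{X^+})$.
\end{corollary}

\begin{proof}
The scheme $X^+$ is a cofiltered limit of integral schemes $X'$ that are finite and surjective over $X$, and its cohomology is the corresponding colimit. If $Y\to X'$ is finite and surjective, then $X^+\to X'$ lifts to $Y$. Indeed, an integral closed subscheme of $Y\times_{X'}X^+$ dominating $X^+$ is finite and birational over $X^+$, hence isomorphic to it.

Apply Theorem \ref{thm:Bhatt} to each $X'$. If $p=0$ in $R$, we get $H^1(X^+,\cO)=0$. Otherwise $R$ and the $X'$ are $p$-torsion-free. We then get that $H^1(X^+,\cO/p)=0$ and that $H^0(X^+,\cO)\to H^0(X^+,\cO/p)$ is surjective. Conclude by the long exact sequence of $0\to\cO\xrightarrow{p}\cO\to\cO/p\to0$.
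\end{proof}

\begin{proposition}\label{prop:onevar}
Let $R$ be a Noetherian domain and $M$ a $p$-power torsion $R$-module. Then $x$ acts injectively on $M\otimes_RR[x]^+$.
\end{proposition}

\begin{proof}
Inside an algebraic closure $L$ of $\Frac(R[x])$, put
\[
A=R^+,\qquad B=R[x]^+,\qquad B'=R[x^{-1}]^+ .
\]
Every valuation ring of $L$ containing $R$ contains $x$ or $x^{-1}$, and hence contains $B$ or $B'$. Therefore $B\cap B'=A$. The affine schemes $\Spec(B)$ and $\Spec(B')$ cover $(\mathbb{P}^1_R)^+$ and meet in $\Spec(B[1/x])$, so
\[
H\coloneqq H^1((\mathbb{P}^1_R)^+,\cO)=B[1/x]/(B+B').
\]

By Lemma \ref{lem:aic}(1), the $A$-algebra map $A[x^{-1}]\to A$ sending $x^{-1}$ to $0$ extends to a map $\sigma_\infty\colon B'\to A$. Let $N$ be its kernel, so that $B'=A\oplus N$. Then $B\cap N=0$ and $B+N=B+B'$. We obtain an exact sequence of $A$-modules
\begin{equation}\label{eq:partial}
0\to B\oplus N\to B[1/x]\to H\to0.
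\end{equation}

The module $\Tor_1^R(M,H)$ is $p$-power torsion, and $p$ acts bijectively on it by Corollary \ref{cor:H1}. Hence it is zero, and \eqref{eq:partial} remains exact after applying $M\otimes_R-$. In particular, the localization map $M\otimes_RB\to(M\otimes_RB)[1/x]$ is injective.
\end{proof}

\begin{remark}\label{rem:polynomial}
The sequence \eqref{eq:partial} also gives an explicit $R^+[x]$-linear retraction of
\[
R^+[x]/p^m\to R[x]^+/p^m
\]
for each $m\geq1$. Indeed, $B[1/x]/p^m=B/p^m\oplus N/p^m$. Choose an $A$-algebra map $\sigma_0\colon B\to A$ with $\sigma_0(x)=0$, and let $\lambda\colon B[1/x]/p^m\to A/p^m$ be $\sigma_0$ on the first summand and zero on the second. For $b\in B$ put
\[
\rho(b)=\sum_{i\geq0}\lambda(x^{-i}b)\,x^i .
\]
The sum is finite because $x^{-i}b\in x^{-1}B'\subseteq N$ for $i\gg0$. The map $\rho$ is $A$-linear, $\rho(1)=1$, and $\rho(xb)=x\rho(b)$ because $\lambda(xb)=0$.

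Now let $R$ be a splinter domain and let $S$ be a local ring of $R[x]$ of residue characteristic $p$. The map $R[x]\to R^+[x]$ is pure and $E_S$ is $p$-power torsion. Hence $E_S\to E_S\otimes_{R[x]}R[x]^+=E_S\otimes_SS^+$ is injective, and $S$ is a splinter. The remaining local rings of $R[x]$ are normal $\mathbb{Q}$-algebras, so $R[x]$ is a splinter. By the reduction in \cite[Remark 4.0.1(1)]{DT19}, this already proves Theorem \ref{thm:A}(1). The general argument below does not use this remark.
\end{remark}

\subsection{Ind-syntomic algebras}
The next lemma reduces questions about the absolute integral closure of a component of an ind-syntomic algebra to polynomial rings. Our use of Zariski's Main Theorem here, and of Galois conjugation in Proposition \ref{prop:pure}, follows the proof of \cite[Lemma 3.1.5]{DT19}.

\begin{lemma}\label{lem:factor}
Let $P$ be a Noetherian domain, $D$ an ind-syntomic $P$-algebra, $\fp$ a minimal prime of $D$, and $T=(D/\fp)^+$. Let $C\subseteq T$ be a finitely generated $P$-subalgebra and $\fN$ a prime of $T$. Then $C\to T_\fN$ factors as a composite of $P$-algebra maps
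\[
C\to(P[y_1,\dots,y_r]^+)_\fQ\to T_\fN
\]
for some $r\geq0$ and some prime $\fQ$, with the second map local.
\end{lemma}

\begin{proof}
Write $C=P[z_1,\dots,z_s]/(h_1,\dots,h_e)$. For each $j$, choose a monic polynomial $f_j$ over $D$ that vanishes at the image of $z_j$ in $T$. The ring
\[
D'=D[z_1,\dots,z_s]/(f_1(z_1),\dots,f_s(z_s))
\]
is finite over $D$. It is ind-syntomic over $P$, since the $f_j$ descend to monic polynomials at a finite stage of a colimit presenting $D$. The kernel $\fp'$ of $D'\to T$ lies over $\fp$, so it is a minimal prime by incomparability. It contains each $h_i(z)$. Thus there are $w\in D'\setminus\fp'$ and $m>0$ such that $w\,h_i(z)^m=0$ for all $i$.

The elements $w,z_j$ and these equations descend to a syntomic $P$-algebra $G$ mapping to $D'$. Choose a minimal prime $\fr$ of $G$ inside the preimage of $\fp'$. Then $w\notin\fr$, so $h_i(z)\in\fr$ for all $i$. Hence $C\to T$ factors through $G/\fr$.

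Let $\fq\supseteq\fr$ be the preimage of $\fN$ in $G$. From now on we map to $T_\fN$, so we may invert any element of $G\setminus\fq$. We may thus assume that the nonempty fibers of $P\to G$ are equidimensional of a fixed dimension $r$ \stacks{00SY}, and that there is a quasi-finite map $P[y]=P[y_1,\dots,y_r]\to G$ \stacks{00QE}. The fibers of $P\to G$ are Cohen--Macaulay, so $P[y]\to G$ is flat on each fiber over $P$ \cite[Theorem 23.1]{Mat86}. It is therefore flat \stacks{00MP}. By going down, $\fr$ contracts to zero in $P[y]$. So $P[y]\subseteq G_0\coloneqq G/\fr$ is a quasi-finite extension of domains.

Let $P'$ be the integral closure of $P[y]$ in $G_0$. Zariski's Main Theorem \stacks{00Q9} gives $g\in P'$ outside $\fq/\fr$ with $P'_g=(G_0)_g$. Consequently
\[
(G_0^+)_g=(P'^{+})_g=(P[y]^+)_g .
\]
By Lemma \ref{lem:aic}(1), the map $G_0\to T_\fN$ extends to $G_0^+$. Since $g$ maps to a unit, we obtain $C\to G_0\to(P[y]^+)_g\to T_\fN$. Take $\fQ$ to be the preimage of $\fN T_\fN$ in $P[y]^+$.
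\end{proof}

\begin{proposition}\label{prop:relCM}
Let $R$ be a Noetherian domain, $D$ an ind-syntomic algebra over the polynomial ring $P=R[x_1,\dots,x_n]$, and $\fp$ a minimal prime of $D$. Put $T=(D/\fp)^+$. If $M$ is a $p$-power torsion $R$-module, then $x_1,\dots,x_n$ is weakly regular on $M\otimes_RT$.
\end{proposition}

\begin{proof}
Fix $i$, put $R'=R[x_1,\dots,x_{i-1}]$, and make $M$ an $R'$-module by letting the variables act as zero. Then
\[
(M\otimes_RT)/(x_1,\dots,x_{i-1})(M\otimes_RT)=M\otimes_{R'}T.
\]
Let $\xi$ be an element of this module with $x_i\xi=0$. Tensor products commute with filtered colimits, so $\xi$ comes from an element $\xi_C\in M\otimes_{R'}C$ with $x_i\xi_C=0$, for some finitely generated $P$-subalgebra $C\subseteq T$.

Let $\fN$ be any prime of $T$, and factor $C\to T_\fN$ through $(P[y]^+)_\fQ$ as in Lemma \ref{lem:factor}. Write $P[y]=R''[x_i]$, where $R''=R'[x_{i+1},\dots,x_n,y]$. By Proposition \ref{prop:onevar} for the domain $R''$, the element $x_i$ acts injectively on
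\[
M\otimes_{R'}P[y]^+=(M\otimes_{R'}R'')\otimes_{R''}R''[x_i]^+,
\]
and hence on its localization at $\fQ$. So $\xi_C$ vanishes in that localization, and $\xi$ vanishes in $M\otimes_{R'}T_\fN$. As $\fN$ was arbitrary, $\xi=0$.
\end{proof}

\begin{proposition}\label{prop:pure}
Let $R$, $P$, $D$ and $T$ be as in Proposition \ref{prop:relCM}. If $(R,\fm)$ is a local splinter and $\fm T\neq T$, then $R\to T$ is pure.
\end{proposition}

\begin{proof}
Let $M$ be any $R$-module, and let $u\in M$ satisfy $u\otimes1=0$ in $M\otimes_RT$. This equation holds over a finitely generated $P$-subalgebra of $T$. Apply Lemma \ref{lem:factor} with a prime $\fN\supseteq\fm T$. We obtain a polynomial ring $R[w]=R[w_1,\dots,w_s]$ and a prime $\fQ$ of $R[w]^+$ containing $\fm$ such that $u\otimes1=0$ in $M\otimes_R(R[w]^+)_\fQ$.

Let $\fa\subseteq R[w]^+$ be the annihilator of $u\otimes1\in M\otimes_RR[w]^+$. Then $\fa\not\subseteq\fQ$, and $\fa$ is stable under $\Aut(R[w]^+/R[w])$. Since $R[w]$ is normal, this group is transitive on the primes over $\fq=\fQ\cap R[w]$ \cite[Chapter V, \S2.3, Proposition 6]{Bou89}. So none of these primes contains $\fa$. By lying over for $R[w]/(\fa\cap R[w])\subseteq R[w]^+/\fa$, there is a polynomial $f\in\fa\cap R[w]$ outside $\fq$. In particular, some coefficient of $f$ is a unit.

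For $a\in(R^+)^s$, evaluation at $a$ extends to an $R$-algebra map $R[w]^+\to R^+$ by Lemma \ref{lem:aic}(1). Hence $f(a)$ kills $u\otimes1\in M\otimes_RR^+$. The residue fields of $R^+$ are algebraically closed, hence infinite, so no maximal ideal of $R^+$ contains all the values $f(a)$. Thus $u\otimes1=0$ in $M\otimes_RR^+$. Since $R\to R^+$ is pure, $u=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Theorems \ref{thm:A} and \ref{thm:C} are both deduced from Theorem \ref{thm:B}, so we start there.

\subsection{Ascent from the closed fiber}
Let $\varphi\colon(R,\fm,k)\to(S,\fn,\ell)$ be a flat smoothable local map of Noetherian local rings. Localizing a factorization, we can write $S=Q/J$, where $R\to Q$ is a regular local map of Noetherian local rings. Put
\[
F=S/\fm S,\qquad\overline Q=Q/\fm Q,\qquad n=\dim F,\qquad c=\dim\overline Q-n,\qquad\omega=\Ext^c_Q(S,Q).
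\]
Let $U\subseteq\Spec(S)$ be the open set on which $\omega$ is locally free of rank one.

\begin{definition}\label{def:QGor}
The map $\varphi$ is \emph{$\mathbb{Q}$-Gorenstein} if $F$ is Cohen--Macaulay and, for some presentation $S=Q/J$ as above, $\omega|_U$ has finite order in $\Pic(U)$.
\end{definition}

By part (1) of the next lemma, this holds whenever $F$ is Gorenstein. The lemma is standard; compare \cite[Lemma 7.10]{HH94} for the Gorenstein case.

\begin{lemma}\label{lem:hull}
Suppose that $F$ is Cohen--Macaulay.
\begin{enumerate}
\item The module $\omega$ is flat over $R$, and $\omega/\fm\omega$ is a canonical module of $F$. The set $U$ contains the Gorenstein locus of $F$.
\item Let $\bx=x_1,\dots,x_n\in\fn$ lift a system of parameters of $F$, and put $W=H^n_\bx(\omega)$. Then $W\otimes_SF\cong E_F$ and $E_R\otimes_RW\cong E_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be the minimal free resolution of $S$ over $Q$. As $Q$ and $S$ are flat over $R$, the complex $K/\fm K$ is the minimal free resolution of $F$ over the regular local ring $\overline Q$. It has length $c$, and its dual resolves the canonical module $\Ext^c_{\overline Q}(F,\overline Q)$. By \stacks{00MI}, the dual of $K$ resolves $\omega$ and $\omega$ is flat over $R$. Moreover $\omega/\fm\omega=\Ext^c_{\overline Q}(F,\overline Q)$.

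Suppose that $\fq\supseteq\fm S$ is a prime with $F_\fq$ Gorenstein. Then there is a surjection $S_\fq\to\omega_\fq$ that is an isomorphism modulo $\fm$. Its kernel vanishes modulo $\fm$ by flatness of $\omega$, and so it is zero by Nakayama's lemma.

(2) We have $W\otimes_SF=H^n_\bx(\omega/\fm\omega)\cong E_F$ by local duality. Each sequence $x_1^t,\dots,x_n^t$ is regular on $\omega/\fm\omega$, so $\omega/(x_1^t,\dots,x_n^t)\omega$ is flat over $R$ \cite[Corollary to Theorem 22.5]{Mat86}. The colimit $W$ of these modules is therefore flat over $R$. Using the flatness of $S$ and of $W$, we get
\[
\Ext^i_S(F,E_R\otimes_RW)\cong\Ext^i_R(k,E_R\otimes_RW)\cong\Ext^i_R(k,E_R)\otimes_RW.
\]
This is $E_F$ for $i=0$ and is zero for $i>0$. By adjunction,
\[
\RHom_S(\ell,E_R\otimes_RW)\cong\RHom_F(\ell,E_F)\cong\ell .
\]
Every element of $E_R\otimes_RW$ is killed by a power of $\fn$. Its minimal injective resolution therefore consists of a single copy of $E_S$ in degree zero.
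\end{proof}

To apply the results of Section \ref{sec:plus}, we need a version of Popescu's theorem that keeps track of parameters of the closed fiber.

\begin{lemma}\label{lem:popescu}
Let $(R,\fm,k)\to(Q,\fM)$ be a regular local map of Noetherian local rings, and let $z_1,\dots,z_d\in\fM$ lift a system of parameters of $Q/\fm Q$. Then $Q$ is ind-syntomic over $R[Z]=R[Z_1,\dots,Z_d]$ via $Z_i\mapsto z_i$.
\end{lemma}

\begin{proof}
It suffices to factor the inclusion of a finitely generated $R[Z]$-subalgebra $C\subseteq Q$ through a syntomic $R[Z]$-algebra. Let $w_1,\dots,w_d\in\fM$ lift a regular system of parameters of $Q/\fm Q$. After enlarging $C$, we may assume that $w_j\in C$ and that $w_j^m\in(z)C+\fm C$ for some $m$ and all $j$. By Popescu's theorem \stacks{07GC}, the inclusion factors as $C\to G\to Q$ with $G$ smooth over $R$. We view $G$ as an $R[Z]$-algebra through $C$.

Let $\fq\subseteq G$ be the preimage of $\fM$, and let $\overline G=G_\fq/\fm G_\fq$, a regular local ring. The $w_j$ are linearly independent in the cotangent space of $\overline G$, because they are so in that of $Q/\fm Q$. They therefore generate an ideal of height $d$, and this ideal lies in the radical of $(z)\overline G$. So $z_1,\dots,z_d$ is a regular sequence in $\overline G$.

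It follows that $k[Z]_{(Z)}\to\overline G$ is flat and that its closed fiber is a complete intersection. Since $G$ is flat over $R$, the map $R[Z]_{(\fm,Z)}\to G_\fq$ is flat too \stacks{00MP}. By \stacks{00SY}, the algebra $G_g$ is syntomic over $R[Z]$ for some $g\notin\fq$. As $g$ maps to a unit of $Q$, we get the required factorization $C\to G_g\to Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix a presentation $S=Q/J$ for which $\omega|_U$ has finite order. The local splinters $R$ and $F$ are normal domains.

\smallskip
\emph{Step 1: choice of parameters.} The ideal $J\overline Q$ has height $c$. Choose $g_1,\dots,g_c\in J$ and $\bx=x_1,\dots,x_n\in Q$ that together lift a system of parameters of $\overline Q$. Then $\bx$ also lifts a system of parameters of $F$. If $U\neq\Spec(S)$, we require in addition that $n\geq2$ and
\begin{equation}\label{eq:open}
\Spec(S)\setminus V(x_1,x_2)\subseteq U .
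\end{equation}
To see that this is possible, let $\fb\supseteq J$ be an ideal of $Q$ defining $\Spec(S)\setminus U$. By Lemma \ref{lem:hull}(1) and normality of $F$, the nonempty set $V(\fb+\fm Q)$ has dimension at most $n-2$. So $\fb\overline Q$ has height at least $c+2$, and by prime avoidance we can take $x_1,x_2\in\fb$.

Put $D=Q/(g_1,\dots,g_c)$. By Lemma \ref{lem:popescu} and base change, $D$ is ind-syntomic over a polynomial ring over $R$ whose $n$ variables map to $\bx$. In particular $D$ is flat over $R$, and so
\[
\dim D=\dim R+n=\dim S.
\]
As $S$ is a quotient of $D$, some minimal prime $\fp$ of $D$ contains the kernel of $D\to S$. Put $T=(D/\fp)^+$. This is an integral $S$-algebra, and $\fm T\neq T$. Propositions \ref{prop:relCM} and \ref{prop:pure} apply to it. We will show that $S\to T$ is pure.

\smallskip
\emph{Step 2: an integral extension of the closed fiber.} Let $u$ generate the socle of $E_R$, and let $\overline T$ be the $T$-submodule of $E_R\otimes_RT$ generated by $u\otimes1$. There is an exact sequence of $T$-modules
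\[
0\to\overline T\to E_R\otimes_RT\to(E_R/Ru)\otimes_RT\to0.
\]
Both $E_R$ and $E_R/Ru$ are $p$-power torsion. By Proposition \ref{prop:relCM} and Lemma \ref{lem:cech}(2), the sequence $\bx$ is weakly regular on $\overline T$, and
\begin{equation}\label{eq:inj}
H^n_\bx(\overline T)\to H^n_\bx(E_R\otimes_RT)\quad\text{is injective.}
\end{equation}

Identify $\overline T$ with the ring $T/\Ann_T(u\otimes1)$. It is killed by $\fm$, so it is an integral $F$-algebra. It is nonzero by Proposition \ref{prop:pure}. Its maximal ideals lie over that of $F$, so $\overline T/\bx\overline T\neq0$. Hence $H^n_\bx(\overline T)\neq0$ by Lemma \ref{lem:cech}(1).

By Grothendieck's vanishing theorem, $\overline T$ is not a module over any quotient of $F$ of dimension less than $n$. As $F$ is a local domain of dimension $n$, the map $F\to\overline T$ is injective. It is therefore pure, because $F$ is a splinter.

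\smallskip
\emph{Step 3: twisting by the canonical module.} Put $W=H^n_\bx(\omega)$. We claim that there is an isomorphism of $T$-modules
\begin{equation}\label{eq:twist}
W\otimes_ST\cong H^n_\bx(T).
\end{equation}
This is clear if $U=\Spec(S)$, since then $\omega\cong S$. Otherwise let $U'=\Spec(T)\setminus V(x_1,x_2)$. By \eqref{eq:open}, the module $\omega\otimes_ST$ restricts to a line bundle of finite order on $U'$. This bundle is trivial by Lemma \ref{lem:aic}(2). Thus
\[
H^2_{x_1,x_2}(\omega\otimes_ST)=H^1(U',\omega\otimes_S\cO_{U'})\cong H^1(U',\cO_{U'})=H^2_{x_1,x_2}(T).
\]
Tensoring over $T$ with $H^{n-2}_{x_3,\dots,x_n}(T)$ gives \eqref{eq:twist}.

By \eqref{eq:twist}, the functors $W\otimes_S-$ and $H^n_\bx(-)$ are isomorphic on $T$-modules. So \eqref{eq:inj} says that $W\otimes_S\overline T\to W\otimes_S(E_R\otimes_RT)$ is injective.

\smallskip
\emph{Step 4: conclusion.} Consider the commutative square of $S$-modules on the left, whose horizontal maps send $1$ to $u\otimes1$. By Lemma \ref{lem:hull}(2), tensoring it with $W$ gives the square on the right.
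\[
\begin{tikzcd}
F\arrow[r]\arrow[d]&E_R\otimes_RS\arrow[d]\\
\overline T\arrow[r]&E_R\otimes_RT
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
E_F\arrow[r]\arrow[d]&E_S\arrow[d]\\
E_F\otimes_F\overline T\arrow[r]&E_S\otimes_ST
\end{tikzcd}
\]
In the second square, the left arrow is injective by Step 2 and the bottom arrow is injective by Step 3. Hence $E_S\to E_S\otimes_ST$ is injective on a nonzero submodule of $E_S$. Every nonzero submodule of $E_S$ contains the socle, so this map is injective. Therefore $S\to T$ is pure.

In particular $S\to T$ is injective. So $S=D/\fp$ is a domain and $T=S^+$. Since $S\to S^+$ is pure, $S$ is a splinter.
\end{proof}

\begin{remark}\label{rem:sharp}
\leavevmode
\begin{enumerate}
\item When $R$ is a discrete valuation ring, Theorem \ref{thm:B} is a deformation statement. Results of this kind were proved for $\mathbb{Q}$-Gorenstein weakly $F$-regular rings in \cite{AKM98} and for BCM-regular rings in \cite{MS21}. The use of local cohomology above adapts the usual deformation argument. Proposition \ref{prop:relCM} is what makes it available over a singular base.
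\item Singh constructed a finitely generated graded algebra over a field $K$ of characteristic $p>2$ that is not $F$-pure, although its quotient by a homogeneous nonzerodivisor $t$ is $F$-regular \cite[Theorem 1.1]{Sin99}. Its localization at the irrelevant ideal is flat and essentially of finite type over $K[t]_{(t)}$. The closed fiber is a Cohen--Macaulay splinter, but the ring itself is not a splinter. So Theorem \ref{thm:B} fails without the $\mathbb{Q}$-Gorenstein condition.
\item There is a Gorenstein local splinter $R$ of prime characteristic whose completion is not a splinter \cite[Example 3.2.1]{DT19}. The closed fiber of $R\to\widehat R$ is the residue field. So Theorem \ref{thm:B} fails without smoothability, and Theorem \ref{thm:C} fails if $R$ is not assumed to be a $G$-ring.
\end{enumerate}
\end{remark}

\subsection{Flat local maps of $G$-rings}
Let $\ell/k$ be an extension of fields of characteristic $p$. We use the dictionary between $p$-bases and differentials in \cite[\S26]{Mat86}. Fix a $p$-basis $(a_\alpha)_{\alpha\in I}$ of $k$, so that the $da_\alpha$ form a basis of $\Omega_k$. Let $I_0\subseteq I$ be a maximal subset for which the $da_\alpha$, $\alpha\in I_0$, remain linearly independent in $\Omega_\ell$. Then
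\[
\Upsilon\coloneqq\ker(\Omega_k\otimes_k\ell\to\Omega_\ell)
\]
has dimension $|I\setminus I_0|$, and every $a_\beta$ lies in $\ell^p(a_\alpha:\alpha\in I_0)$. The space $\Upsilon$ is zero if $\ell/k$ is separable. It is finite-dimensional if $[k:k^p]<\infty$, and also, by Cartier's equality, if $\ell/k$ is finitely generated.

The next lemma is a variant of the usual construction of Cohen factorizations.

\begin{lemma}\label{lem:cohen}
Let $(R,\fm,k)\to(S,\fn,\ell)$ be a local map of complete Noetherian local rings of residue characteristic $p$. If $\Upsilon$ is finite-dimensional, then $R\to S$ is smoothable.
\end{lemma}

\begin{proof}
Write $I\setminus I_0=\{1,\dots,r\}$. Let $\Lambda$ and $\Lambda'$ be Cohen rings of $k$ and $\ell$. Choose a presentation $R=\Lambda[[t]]/\fa$ and a surjection $\Lambda'[[y]]\to S$, where $t$ and $y$ are finite lists of variables. Lift each $a_\alpha$ to $\tilde a_\alpha\in\Lambda$, and lift the image of $\tilde a_\alpha$ in $S$ to $q_\alpha\in\Lambda'[[y]]$.

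The ring $\Lambda$ is $p$-adically formally \'etale over the localized polynomial ring $\mathbb{Z}[\tilde a_\alpha:\alpha\in I]_{(p)}$; see \cite[Theorems 26.7, 26.8 and 28.10]{Mat86}. Hence, for a complete Noetherian local ring with residue field $\ell$, any choice of lifts of the $a_\alpha$ determines a unique local map from $\Lambda$ that induces $k\to\ell$ and sends the $\tilde a_\alpha$ to these lifts.

Put $Q'=\Lambda'[[y,z_1,\dots,z_r,t]]$, and define a local map $\Lambda[[t]]\to Q'$ by
\[
t\mapsto t,\qquad\tilde a_\alpha\mapsto q_\alpha\quad(\alpha\in I_0),\qquad\tilde a_i\mapsto q_i+z_i\quad(1\leq i\leq r).
\]
Extend $\Lambda'[[y]]\to S$ to $Q'$ by sending each $z_i$ to zero and $t$ to its image in $S$. By the uniqueness above, $\Lambda[[t]]\to Q'\to S$ is the given map. So $R\to S$ factors through $Q=Q'/\fa Q'$, and $Q\to S$ is surjective.

The map $\Lambda[[t]]\to Q'$ is flat by \cite[Theorem 23.1]{Mat86}. Thus $R\to Q$ is flat, with closed fiber $\overline Q=\ell[[y,z]]$. The elements $da_\alpha$, $\alpha\in I$, are linearly independent in $\Omega_{\overline Q}\otimes_{\overline Q}\ell$. Indeed, applying $\partial/\partial z_i$ to a linear relation shows that the coefficient of $da_i$ is zero for $1\leq i\leq r$, and mapping to $\Omega_\ell$ then shows that the other coefficients are zero.

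It follows that the regular local ring $\overline Q$ is geometrically regular over $k$ \stacks{07E5}. A flat local map of complete Noetherian local rings with geometrically regular closed fiber is regular \stacks{07PM}. So $R\to Q$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Assume (1). The completion of a local splinter that is a $G$-ring is a splinter \cite[Theorem C]{DT19}, so $\widehat R$ and $\widehat F$ are splinters. The map $\widehat R\to\widehat S$ is flat with Gorenstein closed fiber $\widehat F$, and it is smoothable by Lemma \ref{lem:cohen}. By Theorem \ref{thm:B}, $\widehat S$ is a splinter. So is $S$, by descent.

It remains to show that (2) implies (1). Let $e$ be the embedding dimension of $F$. Suppose that $a_1,\dots,a_r$ are distinct members of the $p$-basis with indices outside $I_0$, and that $r>e(p-1)$. Choose a finite set $I_1\subseteq I_0$ with $a_1,\dots,a_r\in\ell^p(a_\alpha:\alpha\in I_1)$, and put
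\[
k'=k(a_\alpha^{1/p}:\alpha\in I_1),\qquad k''=k'(a_1^{1/p},\dots,a_r^{1/p}).
\]
The ring $\ell\otimes_kk'$ is a field in which $a_1,\dots,a_r$ are $p$-th powers. So the maximal ideal of $F'=F\otimes_kk'$ is $\fn'=\fn F'$, which is generated by $e$ elements, and we can write $a_i=b_i^p+h_i$ with $b_i\in F'$ and $h_i\in\fn'$. Setting $y_i=a_i^{1/p}-b_i$, we find
\[
F''\coloneqq F\otimes_kk''=F'[y_1,\dots,y_r]/(y_1^p-h_1,\dots,y_r^p-h_r).
\]

Since $r>e(p-1)$, we have $(y_1\cdots y_r)^p=h_1\cdots h_r\in(\fn')^{[p]}$. By hypothesis $F''$ is a local splinter. Taking $p$-th roots therefore gives
\[
y_1\cdots y_r\in\fn'(F'')^+\cap F''=\fn'F''.
\]
This is impossible, because $y_1\cdots y_r$ belongs to a basis of the free $F'$-module $F''$. Hence $\dim\Upsilon\leq e(p-1)$.
\end{proof}

\begin{corollary}
If $R$ is a splinter and a $G$-ring, then $R[[x_1,\dots,x_n]]$ is a splinter.
\end{corollary}

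\begin{proof}
The power series ring is normal and flat over $R$. Its maximal ideals have the form $(\fm,x_1,\dots,x_n)$ with $\fm$ maximal in $R$. If $R/\fm$ has characteristic zero, the corresponding local ring is a normal $\mathbb{Q}$-algebra. Otherwise Theorem \ref{thm:C}(1) applies over $R_\fm$, since the closed fiber is $(R/\fm)[[x_1,\dots,x_n]]$ and the residue field extension is trivial.
\end{proof}

\subsection{Regular and flat ascent}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A regular map is flat and smoothable. Its nonzero fibers are regular rings containing a field, so they are Gorenstein splinters. It is thus enough to treat (2).

Let $\fq$ be a prime of $S$ and put $\fp=\varphi^{-1}(\fq)$. We must show that $S_\fq$ is a splinter. The ring $S$ is normal, because it is flat over a normal ring with normal fibers \cite[Corollary to Theorem 23.9]{Mat86}. This settles the case of residue characteristic zero.

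In positive residue characteristic, the local map $R_\fp\to S_\fq$ is flat and smoothable, and $R_\fp$ is a splinter. The closed fiber is a localization of a fiber of $\varphi$, so it is a Gorenstein splinter. Theorem \ref{thm:B} shows that $S_\fq$ is a splinter.
\end{proof}

A Noetherian ring $R$ is a \emph{derived splinter} if $R\to\mathbf{R}\Gamma(X,\cO_X)$ splits in the derived category for every proper surjective $X\to\Spec(R)$. It is a \emph{birational derived splinter} if it is reduced and this holds for every proper birational map. The following extends \cite[Corollary 3.3.5]{DT19}. Its content at primes of residue characteristic zero is due to Diembeck.

\begin{corollary}\label{cor:derived}
Let $R\to S$ be a regular homomorphism of Noetherian rings. If $R$ is a derived splinter, then so is $S$.
\end{corollary}

\begin{proof}
For $X$ proper over $S$, the required splitting amounts to surjectivity of the map $\Hom_{D(S)}(\mathbf{R}\Gamma(X,\cO_X),S)\to S$. This can be checked after localization, so we may assume that $S$ is local. By Theorem \ref{thm:A}, $S$ is a splinter, and in particular a domain. If its residue characteristic is positive, then it is a derived splinter by \cite[Theorem 1.4]{Bha12} and by \cite[Theorem 1.11 and the remark following it]{Bha20}.

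Suppose that $S$ contains $\mathbb{Q}$. Birational derived splinters ascend along regular maps of Noetherian rings \cite[Corollary 3.3]{Die26}, so $S$ is one. Let $X\to\Spec(S)$ be proper and surjective. Replacing $X$ by the closure of a closed point of its generic fiber, we may assume that $X$ is integral and generically finite over $S$.

By flattening \stacks{0815}, there is a birational blowup $Y\to\Spec(S)$ over which the strict transform $X'$ of $X$ is flat, and hence finite locally free. The normalized trace splits $\mathbf{R}\Gamma(Y,\cO_Y)\to\mathbf{R}\Gamma(X',\cO_{X'})$. Therefore $S\to\mathbf{R}\Gamma(X',\cO_{X'})$ splits. This map factors through $\mathbf{R}\Gamma(X,\cO_X)$, which finishes the proof.
\end{proof}

\section{Some open questions}\label{sec:questions}

Theorem \ref{thm:C} does not cover residue field extensions for which $\Upsilon$ is infinite-dimensional. The construction in Lemma \ref{lem:cohen} would then need infinitely many variables.

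\medskip
\noindent\textbf{Question 1:} Let $(R,\fm)\to(S,\fn)$ be a flat local map of complete Noetherian local rings. If $R$ is a splinter and $S/\fm S$ is a Gorenstein splinter, must $S$ be a splinter?
\medskip

Proposition \ref{prop:onevar} and Remark \ref{rem:polynomial} show that, modulo powers of $p$, the map $R^+[x]\to R[x]^+$ shares two properties with faithfully flat maps.

\medskip
\noindent\textbf{Question 2:} For a Noetherian domain $R$, is $R[x]^+/p$ flat over $R^+[x]/p$?

\end{document}
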